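\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Algebraic cycles on very general toric hypersurfaces]
{The Hodge conjecture for very general toric hypersurfaces of dimension four, up to finitely many families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hodge conjecture for the fourfold defined by a very general Laurent polynomial in five variables with prescribed monomials, provided that the configuration of exponents lies outside a finite list of affine isomorphism classes. In four variables we obtain the generalized Hodge conjecture under the same kind of proviso. For arbitrary exponents, both conjectures are reduced to finitely many families, which we do not treat. No ampleness condition is imposed, and variations with finite monodromy are included.
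\end{abstract}

\maketitle

\tableofcontents

This paper concerns algebraic cycles on hypersurfaces in algebraic tori. Fix a finite set $A$ that affinely spans $\RR^n$ and lies in $\ZZ^n$. Let $X$ be a smooth projective model of the hypersurface $\sum_{a\in A}c_ax^a=0$ in $(\CC^*)^n$, with very general coefficients. We show that there is an absolute constant $v$ with the following property. If the convex hull of $A$ has volume greater than $v$, measured in the lattice generated by the differences of elements of $A$, then $X$ satisfies the Hodge conjecture when $n=5$ and the generalized Hodge conjecture when $n=4$. These are the first dimensions in which the two conjectures are open. The volume condition excludes only finitely many configurations up to affine isomorphism.

The result falls short of a complete solution in one respect. Finitely many families remain undecided, and the argument neither lists them nor gives a value of $v$.

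The classical approach to very general hypersurfaces is that of Noether and Lefschetz: one shows that the variable cohomology has no Hodge classes. U.~Bruzzo and A.~Grassi \cite{bg} carried this out for hypersurfaces of sufficiently large degree in a class of simplicial toric varieties. For arbitrary exponents the method cannot suffice, since the variable cohomology may have summands consisting entirely of Hodge classes. Their periods are algebraic hypergeometric functions, of which there are infinitely many (see \cite{bh,be}), and one has to show that cycles exist. This is known for uniruled fourfolds \cite{cm}, and more generally when the zero-cycles are supported on a divisor \cite{bs}. But such a summand survives pull-back by any isogeny of the torus, after which the geometric genus can be arbitrarily large. When $A$ is the vertex set of a simplex, $X$ is dominated by a Fermat variety, and one can appeal to \cite{k} or to the recent preprint \cite{o} on abelian varieties with complex multiplication. Neither is used here.

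Our proof does not classify the summands in question. We show that, with finitely many exceptions, a summand without holomorphic forms of top degree lies over a lower-dimensional one, through a fibration by cosets of a subtorus. For the trivial character, the combinatorial statement behind this is the theorem of B.~Nill and G.~Ziegler on hollow lattice polytopes \cite{nz} (see also \cite{aww}). We extend it to Galois orbits of characters. To do so we combine projection along short vectors, an idea from \cite{kl,nz}, with a limit argument for finite subgroups of a compact torus in the spirit of \cite{l}. The cycles then come from the method of S.~Bloch and V.~Srinivas \cite{bs} and from a theorem of C.~Voisin on families of surfaces \cite{v1}. Fibrations by threefolds need a separate estimate for $h^{3,1}$.

The paper is arranged as follows. Section~\ref{s:rev} fixes notation, splits the cohomology into summands and computes their first two Hodge numbers.

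Section~\ref{s:fin} contains the two finiteness statements. They single out a finite set of exceptional summands.

In Section~\ref{s:cyc} we obtain cycles for the summands that admit a suitable fibration. There the polynomial need only be nondegenerate.

In Section~\ref{s:main} a monodromy argument disposes of the other summands, and we prove the main result, Theorem~\ref{t:main}.

\section{Nondegenerate hypersurfaces and their isotypic summands.}\label{s:rev}

Varieties are complex. Cohomology and Chow groups have rational coefficients unless stated otherwise. The notation below is used throughout:\\
$L$ is a lattice of rank $n$, and $L_\RR=L\otimes\RR$.\\
$\Delta\subset L_\RR$ is an $n$-dimensional polytope with vertices in $L$.\\
$\inte\Gamma$ is the relative interior of a polytope $\Gamma$.\\
$C$ is a finite cyclic subgroup of $L_\RR/L$.\\
$M_C\subset L_\RR$ is the preimage of $C$, a lattice containing $L$.\\
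$\Lambda_C\subset M_C$ is the preimage of the set of generators of $C$; thus $\Lambda_0=L$.\\
$T=\Hom(M_C,\CC^*)$ is a torus, and $G=\Hom(C,\CC^*)\subset T$.\\
$e\in\QQ[G]$ is the sum of the idempotents of the characters that generate $C$.\\

We call $(\Delta,C)$ a \emph{pair} of dimension $n$. Pairs are considered up to lattice isomorphisms and translations of $\Delta$ by $L$.

Let $f=\sum_{a\in L}c_ax^a$ have Newton polytope $\Delta$. It is \emph{nondegenerate} if, for each face $\Gamma$ of $\Delta$, the truncation $f_\Gamma=\sum_{a\in\Gamma}c_ax^a$ defines a smooth or empty subscheme of $T$. This condition does not depend on $C$, and it holds for general coefficients on any fixed support.

For nondegenerate $f$, let $Z\subset T$ be its zero set. Let $X$ be the closure of $Z$ in a smooth projective toric variety $\PP_\Sigma$ whose fan refines the normal fan of $\Delta$. Then $X$ is smooth, it is connected for $n\ge2$, and $h^{1,0}(X)=0$ for $n\ge3$ (see \cite{dk}). The group $G$ acts on $Z$ and on $X$. Put
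$$V(f,C)=e\,W_{n-1}H^{n-1}(Z)=\operatorname{im}\bigl(eH^{n-1}(X)\to H^{n-1}(Z)\bigr).$$
This is a polarizable Hodge structure of weight $n-1$.

If $M$ is any lattice containing $L$ with finite index, write $Z_M$ for the zero set of $f$ in $\Hom(M,\CC^*)$. Sorting the characters in $M/L$ by the cyclic subgroups they generate, we get
\begin{equation}\label{e:dec}
W_{n-1}H^{n-1}(Z_M)=\bigoplus_{C\subset M/L\ \mathrm{cyclic}}V(f,C).
\end{equation}
Each summand is embedded by pull-back along the finite \'etale map $Z_M\to Z_{M_C}$.

Let $S=\bigoplus_k S_k$ be the semigroup ring in which $S_k$ has the basis $x^m$, $m\in k\Delta\cap M_C$. Let $I$ be the ideal spanned by the monomials with $m\in\inte k\Delta$, $k\ge1$. For $u$ in the space $U$ of complex affine functions on $L_\RR$, set
$$F_u=\sum_a u(a)c_ax^a\in S_1,$$
and let $J$ be the ideal generated by all $F_u$.

\begin{thm}\label{t:bat} \cite{b}
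Let $f$ be nondegenerate and $n\ge2$. As $u$ runs over a basis of $U$, the elements $F_u$ form a regular sequence in $S$. Residues induce isomorphisms
$$I_k/(I_k\cap J_k)\cong \operatorname{Gr}_F^{n-k}W_{n-1}H^{n-1}(Z,\CC).$$
\end{thm}

These isomorphisms are $G$-equivariant, so $V(f,C)$ corresponds to the monomials with exponent in $\Lambda_C$. A nonzero $F_u$ involves some vertex of $\Delta$, so $I_1\cap J_1=0$. Therefore
\begin{equation}\label{e:pg}
h^{n-1,0}(V(f,C))=\#(\inte\Delta\cap\Lambda_C).
\end{equation}

\begin{defn}
The pair $(\Delta,C)$ is \emph{hollow} if $\inte\Delta\cap\Lambda_C=\emptyset$. For a hollow pair, let $P$ be the set of points of $\Lambda_C$ lying in the relative interior of a facet of $\Delta$, and put
$$Q=\inte(2\Delta)\cap\Lambda_C,\qquad \delta(\Delta,C)=\#Q-\#P.$$
\end{defn}

\begin{lem}\label{l:delta}
Let $(\Delta,C)$ be a hollow pair of dimension $n\ge4$.

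{\rm(i)} There is an injection $\iota:P\to Q$ with $\iota(p)-p\in\Delta$ for all $p\in P$.

{\rm(ii)} $h^{n-2,1}(V(f,C))=\delta(\Delta,C)$ for every nondegenerate $f$.
\end{lem}

\begin{proof}
Fix a nondegenerate $f$. By regularity, the kernel of the map $S_1\otimes U\to S_2$, $s\otimes u\mapsto sF_u$, consists of the Koszul relations. These are the tensors
\begin{equation}\label{e:kos}
\sum_a c_ax^a\otimes\eta(a),\qquad\eta\in\textstyle\bigwedge^2U,
\end{equation}
where $\eta(a)\in U$ is the contraction of $\eta$ with evaluation at $a$.

(i) For $p\in P$, choose a nonzero $u_p\in U$ vanishing on the facet that contains $p$. Then $x^pF_{u_p}$ is a combination of monomials $x^{p+a}$, where $a\in\Delta\cap L$ is off that facet. All these points $p+a$ belong to $Q$.

The elements $x^pF_{u_p}$ are linearly independent. Indeed, a relation among them is a tensor (\ref{e:kos}) in which no vertex of $\Delta$ occurs. The evaluations at the vertices span $U^*$, so $\eta=0$. Hence the $P\times Q$ matrix of coefficients has a nonzero minor of size $\#P$, and a nonzero term in the expansion of that minor defines $\iota$.

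(ii) For $C=0$ this is the hollow case of the formula of Danilov and Khovanskii \cite[\S5]{dk}, valid for $n\ge4$:
$$h^{n-2,1}\bigl(H^{n-1}_c(Z)\bigr)=l^*(2\Delta)-(n+1)l^*(\Delta)-\sum_{\Gamma\ \mathrm{facet}}l^*(\Gamma).$$
Here $l^*$ counts lattice points in the relative interior.

Let $C\ne0$, so that $\Lambda_C\cap L=\emptyset$. An element of $J_2$ with exponents in $\Lambda_C$ has the form $\sum x^mF_{w_m}$, where $m$ runs over $\Delta\cap\Lambda_C$ and $w_m\in U$. It lies in $I_2$ exactly when its image in the semigroup ring of each facet $\Gamma$ is zero. Theorem~\ref{t:bat} applies to $f_\Gamma$, and its Koszul relations involve only exponents in $L$. So the condition is that $w_m|_\Gamma=0$ whenever $m\in\Gamma$.

Every $m$ lies on some facet, because the pair is hollow. If it lies on two facets, then $w_m=0$. Thus the elements $x^pF_{u_p}$, $p\in P$, form a basis of the relevant part of $I_2\cap J_2$, and Theorem~\ref{t:bat} gives the result.
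\end{proof}

We will use two results on zero-cycles.

\begin{thm}\label{t:voi} \cite{v1}
Let $\mathcal S\to B$ be a smooth projective family of connected surfaces over a smooth quasi-projective variety, and let $\gamma\in\CH^2(\mathcal S\times_B\mathcal S)$. Suppose that $h^{1,0}(\mathcal S_b)=0$, that $\gamma_b$ acts as zero on $H^{2,0}(\mathcal S_b)$, and that a smooth projective completion of $\mathcal S\times_B\mathcal S$ is rationally connected. Then, for every $b\in B$, the action of $\gamma_b$ on zero-cycles of degree zero modulo rational equivalence is nilpotent.
\end{thm}

\begin{thm}\label{t:bs} \cite{bs}, \cite[Chapter~10]{v2}
Let $X$ be a smooth connected projective variety of dimension $d$, let $Y\subsetneq X$ be closed, and let $\gamma\in\CH^d(X\times X)$. Suppose that $\gamma_*[z]$ vanishes in $\CH_0(X\setminus Y)$ for all $z$ in a dense open subset of $X$. Then there is a divisor $D\subset X$ such that $\gamma=\gamma_1+\gamma_2$, with $\gamma_1$ supported on $D\times X$ and $\gamma_2$ on $X\times D$.
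\end{thm}

\begin{rem}\label{r:div}
A Hodge class of degree four on a smooth projective variety is algebraic if it vanishes on a dense open subset. Indeed, by \cite{d} and the semisimplicity of polarizable Hodge structures, it is the Gysin image of a Hodge class of degree two on a resolution of a divisor. The Lefschetz $(1,1)$ theorem applies to that class.
\end{rem}

\section{Finiteness theorems for hollow pairs.}\label{s:fin}

This section is purely combinatorial. A surjection of lattices $\pi:L\to L'$ takes a pair $(\Delta,C)$ to a pair $(\Delta',C')=(\pi\Delta,\pi C)$, and we say that the first \emph{projects onto} the second. Every generator of $C'$ lifts to a generator of $C$, so
$$\pi(\Lambda_C)=\Lambda_{C'},\qquad \pi(\inte\Delta)=\inte\Delta'.$$
Hence a pair that projects onto a hollow pair is hollow. The pair of dimension zero is not hollow.

\begin{defn}
A hollow pair is \emph{primitive} if it does not project onto a hollow pair of smaller dimension.
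\end{defn}

Two standard facts are needed. First, there are finitely many lattice polytopes of given dimension and bounded volume, up to equivalence \cite{lz}. Second, the average of the primitive $r$-th roots of unity is $\mu(r)/\varphi(r)$, which tends to zero as $r\to\infty$.

\begin{thm}\label{t:fin}
In each dimension there are finitely many primitive hollow pairs.
\end{thm}

\begin{proof}
Suppose that $(\Delta_i,C_i)$ is an infinite sequence of pairwise nonisomorphic primitive hollow pairs of dimension $n$. We pass to subsequences freely.

\emph{Step 1: projecting to a fixed polytope.}
Give $L_\RR$ the norm whose unit ball is $K_i=\Delta_i-\Delta_i$, and let $m_1\le\dots\le m_n$ be the successive minima of $L$. We may assume that $m_1,\dots,m_s$ tend to zero, while the others stay above some $\varepsilon>0$. Here $0\le s\le n$.

Let $E_i$ be the real span of independent lattice vectors realizing the first $s$ minima. Every point of $E_i$ is within distance $\rho_i=m_1+\dots+m_s$ of $L\cap E_i$, and $\rho_i\to0$. Let $\pi_i$ be the projection onto $L'=L/(L\cap E_i)$.

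A nonzero element of $L'$ lying in $t\,\pi_iK_i$ lifts to a vector of $L\setminus E_i$ of norm at most $t+\rho_i$. So $t\ge\varepsilon/2$ for large $i$. By Minkowski's theorem the volume of $\pi_iK_i$, and hence that of $\pi_i\Delta_i$, is bounded. After a choice of coordinates, we may assume that $L'$ and $\Delta'=\pi_i\Delta_i$ do not depend on $i$. Put $C_i'=\pi_iC_i$.

\emph{Step 2: each compact set $R\subset\inte\Delta'$ misses $\Lambda_{C_i'}$ for large $i$.}
Choose $0<\theta<1$ such that $R\subset(1-\theta)\Delta'+\theta c'$ for every $c'\in\Delta'$. Let $c$ be the centroid of $\Delta_i$. Then $c-\Delta_i\subset n(\Delta_i-c)$, and so $K_i\subset(n+1)(\Delta_i-c)$. A point $y\in R$ has a lift $x=(1-\theta)z+\theta c$ with $z\in\Delta_i$, and
$$x+\tfrac{\theta}{n+1}K_i\subset(1-\theta)z+\theta\Delta_i\subset\Delta_i.$$

If $y\in\Lambda_{C_i'}$, then $\Lambda_{C_i}\cap(x+E_i)$ is nonempty and stable under $L\cap E_i$. It therefore contains a point within distance $\rho_i$ of $x$. Once $\rho_i<\theta/(n+1)$, that point is interior to $\Delta_i$, which is impossible.

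\emph{Step 3: projecting to a fixed group.}
Let $\nu_i$ be the uniform probability measure on the generators of $C_i'$ in the compact torus $L'_\RR/L'$. Its Fourier coefficient at $k\in\Hom(L',\ZZ)$ is $\mu(r)/\varphi(r)$, where $r=r_i(k)$ is the order of $k(C_i')\subset\RR/\ZZ$. By a diagonal argument, we may assume that each sequence $r_i(k)$ is eventually constant or tends to infinity. Then $\nu_i$ converges weakly to a probability measure $\nu$.

The $k$ for which $r_i(k)$ is bounded form a saturated subgroup $N$. It defines a surjection $\pi':L'\to L''=\Hom(N,\ZZ)$. The groups $\pi'C_i'$ have bounded order, so we may assume that they all equal one group $C''$. The image of $\nu$ in $L''_\RR/L''$ is then the uniform measure on the generators of $C''$.

The Fourier coefficients of $\nu$ vanish outside $N$. So $\nu$ is invariant under the kernel of $L'_\RR/L'\to L''_\RR/L''$, and its support is the full preimage of the set of generators of $C''$. By Step~2, this support misses the image of $\inte\Delta'$ in the torus, which is open. It follows that $(\pi'\Delta',C'')$ is hollow.

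Thus all $(\Delta_i,C_i)$ project onto the same hollow pair. Since they are primitive, they are all isomorphic to it. This is a contradiction.
\end{proof}

Infinitely many pairs can project onto a given one. The next result bounds those that can carry Hodge classes in the case we need.

\begin{pr}\label{p:grow}
Let $(\Delta',C')$ be a hollow pair of dimension four with $\delta(\Delta',C')>0$. Only finitely many pairs $(\Delta,C)$ of dimension five project onto it and satisfy $\delta(\Delta,C)=0$.
\end{pr}

\begin{proof}
Write $L=L'\oplus\ZZ$. For $y\in\Delta'$, let $\lambda(y)$ be the length of the fibre of $\Delta$ over $y$. The function $\lambda$ is nonnegative and concave. Let $\lambda_{\max}$ be its maximum. Then
\begin{equation}\label{e:vol}
1/5!\le\vol\Delta\le\lambda_{\max}\vol\Delta'.
\end{equation}

Let $P'$, $Q'$ and $\iota:P'\to Q'$ be attached to $(\Delta',C')$ as in Lemma~\ref{l:delta}. Concavity gives $2\lambda(\iota(p)/2)\ge\lambda(p)$. Since $\delta(\Delta',C')>0$, some $q_0\in Q'$ is not in the image of $\iota$. The point $q_0/2$ is interior to $\Delta'$, so $2\lambda(q_0/2)\ge\kappa\lambda_{\max}$ for a constant $\kappa>0$ depending only on $\Delta'$ and $q_0$. Hence
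\begin{equation}\label{e:conc}
\sum_{q\in Q'}2\lambda(q/2)-\sum_{p\in P'}\lambda(p)\ge\kappa\lambda_{\max}.
\end{equation}

The line over a point of $\Lambda_{C'}$ meets $\Lambda_C$ in exactly $r=\varphi(|C|)/\varphi(|C'|)$ cosets of $\ZZ$. Let $\epsilon(C)$ be the supremum of
$$\bigl|\,r^{-1}\#(\sigma\cap\Lambda_C)-\operatorname{length}\sigma\,\bigr|$$
over all bounded intervals $\sigma$ on these lines. Clearly $\epsilon(C)\le1$.

We claim that $\epsilon(C)\to0$ as $|C|\to\infty$. Let $(\chi',t)$ generate $C$, and put $h=|C'|$. The order of $t\in\QQ/\ZZ$ tends to infinity. Over a given generator $j_0\chi'$ of $C'$, the $r$ cosets are the points $jt$, where $j$ is a unit modulo $|C|$ and $j\equiv j_0\pmod h$. Expand this congruence in additive characters. For a fixed integer $k\ne0$, the average of $\exp(2\pi\sqrt{-1}\,kjt)$ over these $j$ becomes a fixed linear combination of the averages of
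$$\exp\bigl(2\pi\sqrt{-1}\,j(kt+b/h)\bigr),\qquad 0\le b<h,$$
over all units $j$. Each of these tends to zero, since the order of $kt+b/h$ tends to infinity. Weyl's criterion proves the claim.

Now we count points. The part of $\inte(2\Delta)$ over $q\in Q'$ is an open interval of length $2\lambda(q/2)$. If $\pi$ is injective on a facet of $\Delta$, it maps the relative interior of that facet into $\inte\Delta'$, which misses $\Lambda_{C'}$. Every other facet maps onto a facet of $\Delta'$. So the set $P$ of $(\Delta,C)$ lies over $P'$, and (\ref{e:conc}) gives
$$r^{-1}\delta(\Delta,C)\ge\kappa\lambda_{\max}-(\#P'+\#Q')\,\epsilon(C).$$

Suppose that $\delta(\Delta,C)=0$. Since $\epsilon(C)\le1$, the number $\lambda_{\max}$ is bounded above, and so is $\vol\Delta$ by (\ref{e:vol}). The same inequalities (\ref{e:vol}) bound $\lambda_{\max}$ away from zero. Hence $\epsilon(C)$ is bounded away from zero, and $|C|$ is bounded. This leaves finitely many pairs.
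\end{proof}

\begin{defn}\label{d:exc}
A pair of dimension four is \emph{exceptional} if it is hollow and primitive. A pair of dimension five is \emph{exceptional} if it is hollow, has $\delta=0$, and projects neither onto a hollow pair of dimension at most three nor onto a hollow pair of dimension four with $\delta=0$.
\end{defn}

\begin{cor}\label{c:exc}
There are finitely many exceptional pairs.
\end{cor}

\begin{proof}
Theorem~\ref{t:fin} covers the primitive ones. An exceptional pair that is not primitive has dimension five and projects onto a hollow pair of dimension four. The latter is primitive and has $\delta\ne0$, so $\delta>0$ by Lemma~\ref{l:delta}. Apply Theorem~\ref{t:fin} to it, and then Proposition~\ref{p:grow}.
\end{proof}

\section{Algebraic cycles from projections.}\label{s:cyc}

In this section $f$ is any nondegenerate polynomial with Newton polytope $\Delta$, and $\pi$ projects $(\Delta,C)$ onto a hollow pair $(\Delta',C')$ of dimension $j<n$. We first describe the fibration that $\pi$ defines.

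The surjection $M_C\to M_{C'}$ embeds $T'=\Hom(M_{C'},\CC^*)$ in $T$ and $G'=\Hom(C',\CC^*)$ in $G$. Let $e'\in\QQ[G']$ be the idempotent of $(\Delta',C')$. Generators of $C$ map to generators of $C'$, so $e=ee'$. Consider the map
$$\psi:Z\to T/T'.$$
Its fibres are preserved by $G'$. The fibre $Z_t$ over $t=x_0T'$ is the zero set in $T'$ of the polynomial $f_t(y)=f(x_0y)$, whose exponents lie in $\Delta'\cap L'$.

For general $t$, the polynomial $f_t$ has Newton polytope $\Delta'$ and is nondegenerate. Indeed, a face $\Gamma'$ of $\Delta'$ has as its preimage a face $\Gamma$ of $\Delta$. The truncation of $f_t$ to $\Gamma'$ is the restriction of $f_\Gamma$ to the coset $t$, and generic smoothness applies to the zero scheme of $f_\Gamma$.

\begin{pr}\label{p:chow}
Suppose that $j\le3$, and regard $e$ as a correspondence on $X$. There is a divisor $D\subset X$ such that $e=\gamma_1+\gamma_2$ in $\CH^{n-1}(X\times X)$, with $\gamma_1$ supported on $D\times X$ and $\gamma_2$ on $X\times D$.
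\end{pr}

\begin{proof}
By Theorem~\ref{t:bs}, it suffices to show that $e[z]=0$ in $\CH_0(Z)$ for all $z$ in a dense open subset of $Z$.

Let $j=1$. A hollow pair of dimension one consists of a unit segment and the trivial group. So $\psi$ is birational and $X$ is rational. Every point of $X$ is then rationally equivalent to a point of $X\setminus Z$, and $\CH_0(Z)=0$.

Let $j=2$ or $3$. For general $t$, let $X_t$ be a smooth toric compactification of $Z_t$ as in Section~\ref{s:rev}. By (\ref{e:pg}), $e'H^{j-1,0}(X_t)=0$. We claim that $e'$ kills the zero-cycles of degree zero on $X_t$. For $j=2$ this holds because $e'$ acts as zero on the Jacobian up to isogeny.

For $j=3$, let $\mathcal S\to B$ be the family of these surfaces over the space of all nondegenerate polynomials with Newton polytope $\Delta'$ and exponents in $L'$. The variety $\mathcal S\times_B\mathcal S$ is irreducible. If $y_1y_2^{-1}$ lies outside a certain finite subgroup of $T'$, then vanishing at $y_1$ and $y_2$ imposes two independent linear conditions on these polynomials. So $\mathcal S\times_B\mathcal S$ is birational to a vector bundle over an open subset of $T'\times T'$, and is rational. By Theorem~\ref{t:voi}, $e'$ acts nilpotently on zero-cycles of degree zero. Being idempotent, it acts as zero. This proves the claim.

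For $z\in Z_t$ and $b\in X_t\setminus Z_t$ we now have $e'[z]=e'[b]$ in $\CH_0(X_t)$. The boundary $X_t\setminus Z_t$ is stable under $G'$, so $e'[z]=0$ in $\CH_0(Z_t)$. Since $Z_t$ is closed in $Z$, we get $e[z]=ee'[z]=0$ in $\CH_0(Z)$.
\end{proof}

\begin{cor}\label{c:three}
If $n=4$ and $j\le3$, then $V(f,C)$ vanishes on a dense open subset of $Z$.
\end{cor}

\begin{proof}
Write $e=\gamma_1+\gamma_2$ as in Proposition~\ref{p:chow}. The image of $\gamma_{2*}$ on $H^3(X)$ is supported on $D$. The map $\gamma_{1*}$ factors through $H^3(\widetilde D)$, where the surface $\widetilde D$ is a resolution of $D$. By the Lefschetz theorem, $H^3(\widetilde D)$ is the Gysin image of $H^1(E)$ for a smooth hyperplane section $E$. So the image of $\gamma_{1*}$ lies in the image of $H^1(E)$ under a two-dimensional cycle on $E\times X$. It is therefore supported on the projection of that cycle to $X$, which has dimension at most two.
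\end{proof}

\begin{pr}\label{p:four}
Let $n=5$. Suppose that $j\le3$, or that $j=4$ and $\delta(\Delta',C')=0$. Then every Hodge class in $V(f,C)$ is the class of an algebraic cycle on $Z$.
\end{pr}

\begin{proof}
By semisimplicity, the class lifts to a Hodge class $\alpha\in eH^4(X)$.

Let $j\le3$. Then $\alpha=\gamma_{1*}\alpha+\gamma_{2*}\alpha$. The second term is supported on $D$, so it is algebraic by Remark~\ref{r:div}. The first term is the image, under an algebraic correspondence, of the pull-back of $\alpha$ to a resolution of $D$. That resolution has dimension three, so the pull-back is algebraic, and so is its image.

Let $j=4$ and $\delta(\Delta',C')=0$. Choose a dense open subset $B$ of $T/T'\cong\CC^*$ over which $\psi$ is a topological fibration with nondegenerate fibres. Put $Z_B=\psi^{-1}(B)$. The base is an affine curve and the fibres are affine threefolds, so the Leray spectral sequence gives
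$$e'H^4(Z_B)=H^1(B,e'R^3\psi_*\QQ).$$
By (\ref{e:pg}), Lemma~\ref{l:delta}(ii) and Hodge symmetry, $e'W_3H^3(Z_t)=0$. Thus $e'R^3\psi_*\QQ$ has weights at least $4$.

By the theory of mixed Hodge modules \cite{s}, the displayed isomorphism respects weights, and its right side has weights at least $5$. Since $\alpha=e'\alpha$ has weight $4$, it vanishes on $Z_B$. It is algebraic by Remark~\ref{r:div}.
\end{proof}

\section{The Hodge conjecture for very general hypersurfaces.}\label{s:main}

We now let the coefficients vary. Let $M$ be a lattice of rank $n\ge4$, and let $A\subset M$ be a finite set whose convex hull $\Delta$ has dimension $n$. Translate $A$ so that $0\in A$, and let $L\subset M$ be the lattice generated by $A$. Denote by $B\subset\CC^A$ the open set of nondegenerate polynomials with Newton polytope $\Delta$. For each cyclic $C\subset M/L$, the spaces $V(f,C)$ form a polarizable variation of Hodge structure on $B$.

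We call $f\in B$ \emph{very general} if, for each $C$, every endomorphism of the Hodge structure $V(f,C)$ remains a morphism of Hodge structures under all parallel transports. By \cite{cdk}, this excludes a countable union of proper closed subvarieties.

The following lemma is the usual Noether--Lefschetz alternative, in the form that we need.

\begin{lem}\label{l:mon}
Let $f$ be very general, and let $p$ be an integer. The largest rational Hodge substructure of $V(f,C)$ contained in $F^p$ is either zero or all of $V(f,C)$.
\end{lem}

\begin{proof}
Let $\chi$ generate $C$, and let $V_\chi$ be the $\chi$-eigenspace of the complex local system $V(f,C)\otimes\CC$. It is semisimple \cite{d}. We show that it is irreducible or zero.

First, $V_\chi$ has no invariant vectors. The linear system spanned by $A$ has no base points on $\PP_\Sigma$, so the universal hypersurface in $\PP_\Sigma\times\PP(\CC^A)$ is a projective bundle over $\PP_\Sigma$. By semisimplicity and the global invariant cycle theorem \cite{d}, an invariant vector comes from $H^{n-1}(\PP_\Sigma,\CC)$. Classes of positive degree on $\PP_\Sigma$ vanish on $T$, so the vector is zero.

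Since $A$ generates $L$, its monomials embed $T_0=\Hom(L,\CC^*)$ in a projective space. Let $\mathcal K$ be the intermediate extension of the rank one local system on $T_0$ defined by $\chi$ and the covering $T\to T_0$. It is a simple perverse sheaf. The Radon transform is an equivalence between the categories of perverse sheaves modulo constant sheaves on a projective space and on its dual \cite{br}. So the transform of $\mathcal K$ has at most one nonconstant simple constituent, counted with multiplicity.

The general stalk of this transform is the middle intersection cohomology of the hyperplane section $f=0$ of the closure of $T_0$, with coefficients in the rank one system. Apply the decomposition theorem to the map from $X$ to that hyperplane section. It shows that this stalk surjects onto $V_\chi$ by restriction to the torus, since the other summands of $H^{n-1}(X,\CC)_\chi$ are supported off the torus. Hence $V_\chi$ has at most one nonconstant constituent. As it is semisimple without invariants, it is irreducible or zero.

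Now let $W$ be the substructure in the statement. It is stable under $G$, and it is the image of a projector that is a morphism of Hodge structures. Since $f$ is very general, parallel transport carries $W$ to Hodge substructures with the same Hodge numbers. By maximality, $W$ is stable under monodromy. So each eigenspace $W_\chi$ is $0$ or $V_\chi$. Since $W$ is rational and the generators $\chi$ are Galois conjugate, the same alternative holds for all of them.
\end{proof}

We can now put the three ingredients together.

\begin{thm}\label{t:main}
Let $f\in\CC^A$ be very general, and let $Y$ be a smooth projective variety birational to the hypersurface $Z_M=\{f=0\}\subset\Hom(M,\CC^*)$. Suppose that none of the pairs $(\Delta,C)$, with $C\subset M/L$ cyclic, is exceptional.

{\rm(i)} If $n=5$, then the fourfold $Y$ satisfies the Hodge conjecture.

{\rm(ii)} If $n=4$, then the threefold $Y$ satisfies the generalized Hodge conjecture.

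\noindent There is an absolute constant $v$ such that the hypothesis holds, for every $M$, whenever the volume of $\Delta$ with respect to $L$ exceeds $v$.
\end{thm}

\begin{proof}
The last assertion follows from Corollary~\ref{c:exc}.

Let $Y^\circ$ be a common dense open subset of $Y$ and $Z_M$. By \cite{d}, both $H^{n-1}(Y)$ and the sum (\ref{e:dec}) surject onto $W_{n-1}H^{n-1}(Y^\circ)$. These surjections of polarizable Hodge structures split.

(i) By the Lefschetz theorems, only classes of degree four need attention. Let $\alpha\in H^4(Y)$ be a Hodge class. Its restriction to $Y^\circ$ is the restriction of a sum of Hodge classes $\alpha_C\in V(f,C)$.

Suppose that $\alpha_C\ne0$. By Lemma~\ref{l:mon} with $p=2$, all of $V(f,C)$ has type $(2,2)$. Then $(\Delta,C)$ is hollow by (\ref{e:pg}), and $\delta(\Delta,C)=0$ by Lemma~\ref{l:delta}. As the pair is not exceptional, it has a projection to which Proposition~\ref{p:four} applies. So $\alpha_C$ is algebraic on $Z_{M_C}$, and its pull-back is algebraic on $Z_M$.

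Thus $\alpha|_{Y^\circ}$ is the class of a cycle. Subtracting the class of its closure from $\alpha$ leaves a Hodge class that vanishes on $Y^\circ$. This class is algebraic by Remark~\ref{r:div}.

(ii) By the Lefschetz theorems, it suffices to show that a Hodge substructure $W\subset H^3(Y)$ contained in $F^1$ vanishes on a dense open set. The image of $W$ in $H^3(Y^\circ)$ lifts to a substructure of (\ref{e:dec}) contained in $F^1$.

Suppose that this lift has a nonzero projection to $V(f,C)$. By Lemma~\ref{l:mon} with $p=1$, we have $h^{3,0}(V(f,C))=0$, so $(\Delta,C)$ is hollow. As the pair is not exceptional, it projects onto a hollow pair of dimension at most three. By Corollary~\ref{c:three}, $V(f,C)$ vanishes on a dense open set. There are finitely many $C$, so the same is true of $W$.
\end{proof}

The proof treats each summand separately. It therefore also isolates what remains when exceptional pairs do occur.

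\begin{cor}\label{c:red}
There are finitely many sets $A_1,\dots,A_s\subset\ZZ^5$, each with five-dimensional convex hull, such that the following are equivalent:

{\rm(a)} for each $i$, the Hodge conjecture holds for a smooth projective model of the very general hypersurface with exponents $A_i$;

{\rm(b)} the same holds for every finite $A\subset\ZZ^5$ with five-dimensional convex hull.

\noindent The corresponding statement is true for the generalized Hodge conjecture and subsets of $\ZZ^4$.
\end{cor}

\begin{proof}
For each exceptional pair $(\Delta,C)$, take all subsets of $\Delta\cap L$ that have convex hull $\Delta$ and affinely generate $L$. Regard them as subsets of $M_C\cong\ZZ^n$. By Corollary~\ref{c:exc} this is a finite list. Assumption (a) for this list gives the algebraicity of the Hodge classes in $V(f,C)$ for every exceptional summand. That was the only point at which exceptional pairs had to be excluded in the proof of Theorem~\ref{t:main}(i). The argument for threefolds is the same.
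\end{proof}

\end{document}
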